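# Optimal and uniform bounds for Zsigmondy sets of critical orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren proved that the Zsigmondy set of a critical orbit of $f+c$, for $f\in\mathbb Q[z]$ and $c\in\mathbb Q$, has size bounded in terms of $f$. Over every number field, we give a bound that depends only on the degree $d$ and on the number of bad places of the nonconstant coefficients. For monic integer polynomials with an integer critical point, the optimal bound lies between $d-1$ and $d+6$. For these polynomials we also bound the *largest* element uniformly for $c\in\mathbb Z[1/m]$. For $z^d+c$ we replace Krieger's bound $23$ by the optimal bound $1$.

## 1. Introduction

Let $K$ be a number field, let $f\in K[z]$ have degree $d\ge2$, and let $u\in K$ be a critical point with infinite orbit. A prime is a *primitive divisor* of $f^n(u)-u$ if this number has positive valuation there and no $f^k(u)-u$ with $1\le k<n$ does. The *Zsigmondy set* $\mathcal Z(f,u)$ is the set of $n\ge1$ for which there is no primitive divisor. We write $f_c=f+c$, and we only consider those $c$ for which $u$ has infinite orbit.

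### Previous results

Polynomials over $\mathbb Z$ were studied by Rice [Ri] and Doerksen–Haensch [DH].

For $z^d+c$ with $c\in\mathbb Q$, Krieger [K] proved that $\mathcal Z$ has at most $23$ elements $n\ge2$. She reports there that her thesis improves this to at most one element $n\ge7$. We will use her Theorem 1.3:

**(K)** $\mathcal Z(z^d+c,0)\subset\{1,2\}$ unless $d$ is even and $-2^{1/(d-1)}<c<-1$.

Ren [Re] proved that $\#\mathcal Z(f_c,u)\le \mathbf M_f$ for $f\in\mathbb Q[z]$, $u\in\mathbb Q$ and all $c\in\mathbb Q$. The constant comes from a compactness argument and depends on the coefficients of $f$.

Over number fields and for $d\geq 3$, Gao and Ji [GJ] bound $\#\mathcal Z$ in terms of the height of the polynomial and the canonical height of $u$. Their bound is exponential in the number of bad places.

The known unconditional bounds for $\max\mathcal Z$ either depend on $c$ or have hypotheses that keep the orbit from returning too close to $u$ [K, LRY]. Assuming the $abc$ conjecture, Looper [L2] obtains uniform bounds for unicritical polynomials.

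### New results

Write
$$f(u+z)-u=a_dz^d+\dots+a_2z^2+a_0 .$$
Call a finite set $S$ of places *admissible* if it contains the archimedean places, $a_2,\dots,a_d$ are $S$-integers, and $a_d$ is an $S$-unit. There is no condition on $a_0$, so the same $S$ is admissible for every $f_c$. Let $\mathcal Z_S\supset\mathcal Z$ be the set of $n$ with no primitive divisor outside $S$.

**Theorem A.** *There is an effective absolute constant $C$ with the following property. Let $S$ be admissible and $s=\#S$.*

1. *There is a set $E=E(f,u)$ of at most $s$ integers such that every $n\in\mathcal Z_S(f,u)\setminus E$ satisfies*
$$n\le C\,ds\,(1+\log_d s).$$
*Each element of $E$ is the exact period of a $v$-adically attracting cycle that attracts $u$, for some $v\in S$.*
2. *For all but finitely many $c\in K$ we have $\mathcal Z_S(f_c,u)\subset\{1,2\}\cup E(f_c,u)$, and hence $\#\mathcal Z_S(f_c,u)\le s+2$.*

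Thus Ren's constant can be taken to be $(C+1)ds(1+\log_ds)$, whatever the size of the coefficients. Some dependence on $S$ is necessary: if $t$ is the product of the first $N$ iterates of $0$ under $z^2+1$, then $\mathcal Z(tz^2+1/t,0)\supset\{1,\dots,N\}$. The next theorem shows that linear growth in $d$ is optimal.

**Theorem B.** *Let $f\in\mathbb Z[z]$ be monic with a critical point $u\in\mathbb Z$, and let $c\in\mathbb Q$. Then $\mathcal Z(f_c,u)$ has at most one element larger than $d+5$, so*
$$\#\mathcal Z(f_c,u)\le d+6 .$$
*For every $d\ge2$ there are such $f,u,c$ with $\#\mathcal Z(f_c,u)\ge d-1$.*

We can remove the exceptional index on dense sets of parameters, with no hypothesis on the real dynamics.

**Theorem C.** *Let $f,u$ be as in Theorem B and let $m\ge1$. There are only finitely many pairs $(c,n)$ with $c\in\mathbb Z[1/m]$, $n\ge3$ and $n\in\mathcal Z(f_c,u)$. In particular, $\max\mathcal Z(f_c,u)$ is bounded on $\mathbb Z[1/m]$.*

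**Theorem D.** *For all $d\ge2$ and $c\in\mathbb Q$, the set $\mathcal Z(z^d+c,0)$ has at most one element $n\ge2$.*

Theorem D is optimal, since $3\in\mathcal Z(z^2-7/4,0)$. Theorem C is ineffective, and we do not prove that $\max\mathcal Z$ is bounded as $c$ ranges over all of $\mathbb Q$.

**Sources of ideas.** Lemma 2.1 is the standard rigid divisibility property [Ri, K]. Lemma 2.3 replaces the Diophantine approximation used in [K, Re, GJ]. It refines an argument of Przytycki [P, Lemma 1]; compare also [K, Theorem 1.4].

The determinant in §3 comes from Benedetto [B]. Height bounds related to Proposition 3.3 are due to Looper [L1] and Yap [Y]. They count all places of bad reduction, including those arising from $c$. The proof of Theorem C is a variant of Runge's method in which the degree of the equation becomes an additional variable.

## 2. Local estimates

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and fix an extension to $\overline K$. Put $\kappa_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]\le1$. The archimedean weights sum to $1$. Write $\log^\pm r=\max(0,\pm\log r)$.

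Choose $\lambda$ with $\lambda^{d-1}=a_d$, and set
$$F(z)=\lambda\big(f(u+z/\lambda)-u\big),\qquad x_n=F^n(0)=\lambda(f^n(u)-u).$$
Then $F$ is monic, $F'(0)=0$, the $x_n$ are distinct, and $|\lambda|_v=1$ for $v\notin S$. The product formula holds on $\lambda K^*$, so on this set the Weil height is
$$h(x)=\sum_v\kappa_v\log^+|x|_v=\sum_v\kappa_v\log^-|x|_v=\tfrac12\sum_v\kappa_v\big|\log|x|_v\big| .$$
We put $h(0)=0$. Let $\rho_v$ be the maximum of $1$ and the $v$-adic absolute values of the roots of $F$. Define
$$G_v(z)=\lim_{n\to\infty} d^{-n}\log^+|F^n(z)|_v,\qquad \hat h=\sum_v\kappa_vG_v(0),\qquad \delta=\sum_{v\in S}\kappa_v\log(8\rho_v).$$
Note that $\delta\ge\log 8$. We drop the subscript $v$ when the place is fixed.

**Lemma 2.1.** *Let $v\notin S$. If $|x_1|>1$, then $|x_n|=|x_1|^{d^{n-1}}$ for all $n\geq1$. Otherwise all $|x_n|\le1$. In that case, if $k\ge1$ is least with $|x_k|<1$, then for $n\geq 1$ we have $|x_n|=|x_k|$ when $k\mid n$ and $|x_n|=1$ when $k\nmid n$.*

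*Proof.* In the first case the leading term of $F(x_n)$ dominates. In the second case $F^r$ has integral coefficients and no linear term, so $|x_{k+r}-x_r|\le|x_k|^2$ for $r\ge1$. Induction on $r$ gives $|x_{k+r}|=|x_r|$. ∎

**Lemma 2.2.** *If $|z|>4\rho$, then the orbit of $z$ increases in absolute value to infinity, and $|G(z)-\log|z||\le\log2$. Moreover,*
$$|h(x_n)-d^n\hat h|\le\delta\qquad(n\ge1).\tag{1}$$

*Proof.* For $|z|>4\rho$ we have $2|z|<(3|z|/4)^d\le|F(z)|\le(5|z|/4)^d$. Telescoping gives $|G(z)-\log|z||\le2\log(4/3)<\log2$.

For every $z$ we have $\max(4\rho,|F(z)|)\le(\frac54\max(4\rho,|z|))^d$. Hence $0\le G(z)\le\log(8\rho)$ when $|z|\le4\rho$. So $|G(z)-\log^+|z||\le\log(8\rho)$ for all $z$. For $v\notin S$, Lemma 2.1 gives $G_v(x_n)=\log^+|x_n|_v$. Summing over $v$ proves (1). ∎

**Lemma 2.3.** *Let $v\in S$ and $B=(8\rho_v)^d$. For all $n\ge1$, with at most one exception,*
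$$\log^-|x_n|\le n\log B+\sum_{k\mid n,\ k<n}\log^-|x_k|.\tag{2}$$
*If an exception exists, it is the exact period of an attracting cycle in $\mathbb C_v$ that attracts $0$.*

*Proof.* We may assume that there is a least $m\ge1$ with $|x_m|\le B^{-m}$. By Lemma 2.2, $|x_r|\le4\rho$ for $r\le m$.

Factoring $F$ shows that it is Lipschitz on $|z|\le5\rho$ with constant $d(6\rho)^{d-1}\le B$. Since $F'(0)=0$, for $|z|\le1$ we also have
$$|F(z)-x_1|\le(2\rho)^d|z|^2\le B|z|^2/16 .$$
Let $D$ be the disc $|z|\le2|x_m|$. Induction on $r$ gives
$$|F^r(z)-x_r|\le B^r|z|^2/16\le|x_m|/4\qquad(z\in D,\ 1\le r\le m).$$
In particular $F^m(D)\subset D$. Therefore $|x_{jm+r}-x_r|\le|x_m|/4$ for $j\ge0$ and $1\le r\le m$.

For $1\le r<m$ we have $|x_r|>B^{-r}\ge B|x_m|$. So $|x_n|\ge B^{-n}$ whenever $m\nmid n$, while $|x_n|\ge\frac34|x_m|$ whenever $m\mid n$. This proves (2) for $n\ne m$.

The map $F^m$ sends $D$ into a strictly smaller concentric disc. By the Schwarz lemma it has an attracting fixed point that attracts $D$. This point has exact period $m$ because $F^r(D)\cap D=\emptyset$ for $1\le r<m$. ∎

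Let $E$ be the set of exceptions in Lemma 2.3, as $v$ ranges over $S$.

**Proposition 2.4.** *If $n\in\mathcal Z_S\setminus E$, then $(d^n-2d^{n/2})\,\hat h\le2nd\,\delta$.*

*Proof.* For $v\notin S$, Lemma 2.1 shows that (2) holds without the term $n\log B$. Summing over all places gives
$$h(x_n)\le nd\delta+\sum_{1\le k\le n/2}h(x_k).$$
Now apply (1), together with $\sum_{k\le n/2}d^k\le2d^{n/2}$ and $1+n/2\le nd$. ∎

## 3. A lower bound for the canonical height

Put
$$H(N)=\sum_{0\le i<j<N}h(x_i-x_j).$$
We show that $H$ would grow too quickly if $\hat h$ were very small compared with $\delta$. The constants $C_i$ below are effective and absolute.

Among four distinct points of the plane, some three form an angle of at least $90^\circ$. So the largest distance is at least $\sqrt2$ times the smallest, and the six distances $r$ satisfy $\sum|\log r|>1/3$. Averaging over quadruples and over the archimedean places gives
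$$H(N)\ge\frac1{36}\binom N2\ge\frac{N^2}{96}\qquad(N\ge4).\tag{3}$$

**Lemma 3.1.** *Let $Q(z)=\prod_{0\le i<d}(z-x_i)$, and put*
$$X_v=\max(1,|x_1|_v,\dots,|x_d|_v),\qquad W_v=\max\Big(1,\max_{0\le i<d}|Q'(x_i)|_v^{-1}\Big).$$
*Then $\rho_v\le2dX_vW_v$. Consequently $\delta\le s\log(16d)+2H(d+1)$.*

*Proof.* Partial fractions give
$$\frac{F(z)}{Q(z)}=1+\sum_{0\le i<d}\frac{x_{i+1}}{Q'(x_i)(z-x_i)} .$$
At a root $\alpha$ of $F$ with $|\alpha|>2X$, this yields $1\le2dXW/|\alpha|$. That proves the first claim. Each of $\sum_v\kappa_v\log X_v$ and $\sum_v\kappa_v\log W_v$ is at most $H(d+1)$, which proves the second. ∎

**Lemma 3.2.** *If $N,k$ are integers with $4\le N\le d^k$, then*
$$H(N)\le C_2\,\frac{dsk}{N}\,H(N+k)+N^2d^N\hat h .$$

*Proof.* By averaging, choose $w\in\{x_0,\dots,x_{N+k-1}\}$ with $\sum_{i<N+k}h(x_i-w)\le2H(N+k)/N$. Let $\chi_v$ be $1$ at archimedean places and $0$ elsewhere. Define nonnegative numbers
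$$\Lambda_v(i)=(d-1)\sum_{0\le t<k}\log^+|x_{i+t}-w|_v+\frac{\chi_v}2\log N,$$
$$\Lambda(i)=\sum_v\kappa_v\Lambda_v(i),\qquad\Lambda=\sum_{0\le i<N}\Lambda(i).$$
By (3) and the bound $\log N\le dk$,
$$\Lambda\le\frac{2dk}NH(N+k)+\frac{Ndk}2\le\frac{50\,dk}NH(N+k).\tag{4}$$

For $0\le l<N$, write $l=\sum_{t<k}l_td^t$ in base $d$. The polynomial $R_l=\prod_{t<k}(F^t-w)^{l_t}$ is monic of degree $l$. So for $I\subset\{0,\dots,N-1\}$, the Vandermonde determinant of $(x_i)_{i\in I}$ equals $\det(R_l(x_i))_{i\in I,\ 0\le l<\#I}$. Hadamard's inequality, or the ultrametric inequality, gives
$$\sum_{i<j\text{ in }I}\log|x_i-x_j|_v\le\sum_{i\in I}\Lambda_v(i).\tag{5}$$
Use (5) at all places other than $v$ and apply the product formula. This gives
$$-\kappa_v\sum_{i<j\text{ in }I}\log|x_i-x_j|_v\le\sum_{i\in I}\Lambda(i).\tag{6}$$

Fix $v$ and put $r_{ij}=|x_i-x_j|_v$. If $v$ is finite, group the points by closed unit discs and sum (6) over the groups. We get $\kappa_v\sum_{i<j<N}\log^-r_{ij}\le\Lambda$.

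If $v$ is archimedean, apply (6) to $I_z=\{i:|x_i-z|_v\le\frac12\}$ and integrate over $z\in\mathbb C$. We get
$$\kappa_v\sum_{i<j<N}A(r_{ij})\log^-r_{ij}\le\tfrac\pi4\Lambda,$$
where $A(r)$ is the area common to two discs of radius $\frac12$ whose centres are at distance $r$. For $r\le e^{-1/72}$, this area is bounded below by a positive absolute constant. For larger $r$ we have $\log^-r\le1/72$.

Now use $\log^+=\log+\log^-$, together with (5) for the full index set. In both cases,
$$\kappa_v\sum_{i<j<N}\log^+r_{ij}\le C_1\Lambda+\frac{\chi_v\kappa_v}{72}\binom N2 .$$
We use this for $v\in S$. For $v\notin S$, Lemma 2.1 gives $\log^+r_{ij}\le d^NG_v(0)$. Summing over all places,
$$H(N)\le C_1s\Lambda+\frac1{72}\binom N2+\binom N2d^N\hat h .$$
By (3), the middle term is at most $H(N)/2$. Now (4) gives the lemma with $C_2=100C_1$. ∎

**Proposition 3.3.** *There is an integer $N\ge800$ with $N\le C_4\,ds(1+\log_ds)$ and $\delta\le d^{3N}\hat h$.*

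*Proof.* Fix an integer $C_3\ge\max(2C_2,100)$, and put
$$J=C_3ds,\qquad k=\lceil2\log_d(2J)\rceil+3,\qquad N=Jk .$$
Then $N$ has the required size and $4\le k\le J$. Also $d^{k/2}\ge\max(2J,k)$, so $2N\le d^k$.

Apply Lemma 3.2 at $N,N+k,\dots,2N-k$. Each time, the coefficient of $H$ on the right is at most $\frac12$. Hence
$$H(N)\le2^{-J}H(2N)+8N^2d^{2N}\hat h .$$
By (1), $h(x_i-x_j)\le2d^{2N}\hat h+3\delta$ for $i,j<2N$. Since $6N^22^{-J}\le6J^42^{-J}\le\frac16$, we obtain
$$H(N)\le\delta/6+12N^2d^{2N}\hat h .$$
On the other hand, Lemma 3.1 and (3) give $\delta\le3H(N)$. Therefore $\delta\le72N^2d^{2N}\hat h\le d^{3N}\hat h$. ∎

## 4. Proof of Theorem A

Take $N$ from Proposition 3.3. If $n\in\mathcal Z_S\setminus E$, Proposition 2.4 gives $d^n-2d^{n/2}\le2nd^{3N+1}$. This fails for $n>4N$, which proves part 1.

The bound in part 1 does not depend on $c$, so part 2 follows from the next lemma.

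**Lemma 4.1.** *For fixed $n\ge3$, only finitely many $c\in K$ have $n\in\mathcal Z_S(f_c,u)$.*

*Proof.* After translating $z$ and $c$, assume $u=0$ and $f=a_dz^d+\dots+a_2z^2$. Let $p_k(c)=f_c^k(0)$, a polynomial in $c$ of degree $d^{k-1}$. Then
$$p_n/c=f(p_{n-1})/c+1,$$
and $f(p_{n-1})$ has at most $(d-1)d^{n-2}$ distinct roots. By the Mason–Stothers theorem, $p_n/c$ has at least $d^{n-2}$ distinct roots. They are all nonzero.

So the number of parameters for which $0$ has exact period $n$ is at least
$$d^{n-2}-\sum_{k\mid n,\ k<n}(d^{k-1}-1).$$
This is at least $3$ unless $(d,n)=(2,3)$. In that case $p_3/c=1+a_2c(1+a_2c)^2$ has three distinct roots. So in all cases we can choose three such parameters $\gamma_1,\gamma_2,\gamma_3$.

In $K(\gamma_1,\gamma_2,\gamma_3)$, take a finite set $S'$ of places, containing those above $S$, such that the $\gamma_i$ are $S'$-integers and the $p_k(\gamma_i)$ with $1\le k<n$ are $S'$-units. If $|c-\gamma_i|_v<1$ for some $v\notin S'$, then the prime below $v$ is a primitive divisor of $p_n(c)$.

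So $n\in\mathcal Z_S$ forces all three numbers $1/(c-\gamma_i)$ to be $S'$-integers. By the Siegel–Mahler theorem for $\mathbb P^1$ minus three points, there are finitely many such $c$. ∎

## 5. Proof of Theorem B

For the rest of the paper, $K=\mathbb Q$, $S=\{\infty\}$ and $\lambda=1$. After shifting $c$ by an integer,
$$F(z)=z^2g(z)+c,\qquad c=a/b\text{ in lowest terms},\quad b\ge1,$$
where $g\in\mathbb Z[z]$ is monic of degree $d-2$.

By Lemma 2.1, $x_n=A_n/b^{d^{n-1}}$ in lowest terms, and $Y_n=A_n/a$ is an integer. Comparing valuations by the same lemma shows that every $n\in\mathcal Z$ with $n\ge2$ satisfies
$$\prod_{k\mid n}A_k^{\mu(n/k)}=\pm1\qquad\text{and}\qquad Y_n\ \Big|\prod_{\ell\mid n,\ \ell\text{ prime}}Y_{n/\ell}.\tag{7}$$

**The case $b=1$.** The integers $Y_0=0,Y_1=1,Y_2,\dots$ are distinct, and $Y_{n-1}^2\mid Y_n-1$. So $|Y_n|\ge Y_{n-1}^2-1$ for $n\ge2$. It follows that $|Y_3|>|Y_2|$; when $Y_2=-1$ this uses distinctness. Induction gives $|Y_n|>|Y_1\cdots Y_{n-1}|$ for $n\ge3$. By (7), $\mathcal Z\subset\{1,2\}$.

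**The case $b\ge2$.** Degree $2$ is covered by Theorem D, whose proof does not use Theorem B. So let $d\ge3$. We claim that
$$\delta\le3d^{d+1}\hat h.\tag{8}$$
If $|x_i|>4\rho$ for some $i\le d+1$, Lemma 2.2 gives $d^{d+1}\hat h\ge\log(2\rho)\ge\delta/3$.

Otherwise, put $\beta=b^{d^{d-1}}$. For $1\le i\le d$ we have $x_i^2g(x_i)=x_{i+1}-x_1\ne0$ and $\beta^{d-2}g(x_i)\in\mathbb Z$. So, in the notation of Lemma 3.1, $X^2\le8\rho\beta^{d-2}$. The denominators of $x_0,\dots,x_{d-1}$ divide $b^{d^{d-2}}$, so $W\le\beta$.

Lemma 3.1 now gives $\rho\le32d^2\beta^d$, and hence $8\rho\le b^{2d^d}$. The finite places show that $\hat h\ge(\log b)/d$. This proves (8).

By (8) and Proposition 2.4, every $n\in\mathcal Z\setminus E$ satisfies $d^n-2d^{n/2}\le6nd^{d+2}$. For $d\geq 3$ this fails when $n\ge d+6$. Since $\#E\le1$, the upper bound follows.

**The lower bound.** Take $b\ge2$, put $t=\sum_{i=1}^{d-2}b^{d^{i-1}}$, and let
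$$F(z)=z^d+\frac1b\,(1+tz)\prod_{i=1}^{d-2}\big(1-b^{d^{i-1}}z\big).$$
This polynomial is monic and has no linear term. Its nonconstant coefficients are integers. The orbit of $0$ is infinite, and $x_i=b^{-d^{i-1}}$ for $1\le i\le d-1$. Hence $\{1,\dots,d-1\}\subset\mathcal Z$. ∎

## 6. Proof of Theorem C

We use two published Diophantine results.

**(BG)** [BG, Theorem 3]. Let $\Theta\in\mathbb Z[X,Y]$ be an irreducible form of degree $r\ge3$ whose coefficients are at most $H_0\ge3$ in absolute value. Let $M_0\ge3$. Every integer solution of $0<|\Theta(X,Y)|\le M_0$ satisfies
$$\log\max(|X|,|Y|)\le c(r)\,H_0^{2r-2}(\log H_0)^{2r-1}\log M_0 .$$

**(E)** [E, Theorem 2]. Fix $r\ge1$, $\theta>0$, and a finite set $\Sigma$ of places of $\mathbb Q$ containing $\infty$ and $p$. For integers $\xi_1,\dots,\xi_r$ with no vanishing nonempty subsum,
$$|\xi_1+\dots+\xi_r|_p\prod_i\prod_{v\in\Sigma}|\xi_i|_v\ \gg\ \max_i|\xi_i|_p\cdot\big(\max_i|\xi_i|\big)^{-\theta}.$$

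### A transcendental series

Fix $g$, and regard $x_k$ as a polynomial in $c$. Put
$$P_k(T)=T^{d^{k-1}}x_k(1/T)\in1+T\mathbb Z[T].$$
The recursion for $x_k$ gives $P_{k+1}\equiv P_k^d\pmod{T^{d^{k-1}}}$. So we can define, in $\mathbb Q[[T]]$,
$$\psi=\lim_{k\to\infty}d^{1-k}\log P_k,\qquad\varepsilon_k=\log P_k-d^{k-1}\psi\equiv0\pmod{T^{d^{k-1}}}.$$
By the binomial series, $\exp\psi$ and all $\exp\varepsilon_k$ lie in $1+T\,\mathbb Z[1/d][[T]]$.

Let $\mathcal M$ be the set of $c\in\mathbb C$ for which the orbit of $0$ is bounded. Since $\rho=O(1+|c|^{1/d})$, Lemma 2.2 shows that $\mathcal M$ is compact and that the $x_k$ are uniformly bounded on $\mathcal M$.

**Lemma 6.1.** *The series $\exp\psi$ is transcendental over $\mathbb Q(T)$.*

*Proof.* The escape rate $U(c)=\lim d^{1-k}\log^+|x_k(c)|$ is continuous, vanishes exactly on $\mathcal M$, and is harmonic on $\mathbb C\setminus\mathcal M$. This complement is connected by the maximum principle. For large $|c|$ the limit defining $\psi(1/c)$ converges uniformly, so $U=\log|\phi|$ with $\phi(c)=c\exp\psi(1/c)$.

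Suppose $\phi$ is algebraic, with branches $\phi_i$. The function $\prod_i(e^{2U}-|\phi_i|^2)$ is real analytic on $\mathbb C\setminus\mathcal M$ outside a finite set. It vanishes near infinity, so it vanishes identically.

Hence $\partial\mathcal M$ lies in the union $\Gamma$ of that finite set and the locus where some $|\phi_i|=1$. The set $\Gamma$ is semialgebraic and has empty interior. Its complement has finitely many components, and each component of the interior of $\mathcal M$ contains one of them. So the interior of $\mathcal M$ has finitely many components.

For each prime $\ell$, choose a root $c_\ell$ of $x_\ell(c)/c$. At this parameter $0$ is superattracting of exact period $\ell$. So $c_\ell$ is interior to $\mathcal M$, and $x_{k+\ell}-x_k\to0$ near $c_\ell$. By Vitali's theorem, this convergence holds on the whole interior component containing $c_\ell$. It fails at $c_{\ell'}$ for $\ell'\ne\ell$. So there are infinitely many components, a contradiction. ∎

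### The main argument

Suppose there is an infinite sequence of pairs $(c,n)$ as in Theorem C. We pass to subsequences freely and omit the sequence index.

By Lemma 4.1, $n\to\infty$. By §5, $b\ge2$. By Theorem A we may assume $n\in E$, so $c\in\mathcal M$ and all $x_k=O(1)$.

**Step 1: $n=O(\log b)$.** By (7), $\log|A_n|=O(d^{n/2}\log b)$.

Since $F'(0)=0\ne F(0)$, the polynomial $F$ has at least two distinct roots. So its second iterate $F^2$ has at least $2d-(d-1)\ge3$ distinct roots. The integral form $b^dY^{d^2}F^2(X/Y)$ takes the value $b^dA_n$ at $(X,Y)=(A_{n-2},b^{d^{n-3}})$. Its irreducible factors have coefficients $b^{O(1)}$, and their values at this point are nonzero divisors of $b^dA_n$.

If some factor has degree at least $3$, apply (BG). Otherwise there are two coprime factors, and the Bézout identity for their resultant gives $Y\le b^{O(1)}|A_n|$. In either case $d^{n-3}\le b^{O(1)}d^{n/2}$. Thus $n=O(\log b)$, and in particular $b\to\infty$.

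**Step 2: a $p$-adic relation.** Put $t=1/c$. Since $c\in\mathbb Z[1/m]$, we may fix a prime $p\mid m$ and $\eta>0$ such that $|t|_p\le b^{-\eta}$ along the sequence. Put
$$N=\sum_{k\mid n}\mu(n/k)d^{k-1},\qquad w=1/N,\qquad q=2(p-1),\qquad y=a^{-q}.$$
Then $N\to\infty$. By Step 1, the numbers $t,w,y$ have height $O(\log b)$. Also $y\in1+2p\mathbb Z_p$, so $y=\exp(\log y)$ in $\mathbb Q_p$.

Read $\mu(n/k)$ as $0$ when $k\nmid n$. By a diagonal argument, assume that for each $k$ it is eventually equal to a constant $\mu_k$. Set $\varepsilon=\sum_k\mu_k\varepsilon_k$. Then $\exp\varepsilon\in1+T\,\mathbb Z[1/d][[T]]$.

Let $\Psi_n=\prod_{k\mid n}P_k^{\mu(n/k)}\in1+T\mathbb Z[[T]]$. Since $A_k=a^{d^{k-1}}P_k(t)$, equation (7) gives $y^N=\Psi_n(t)^q$.

For each fixed $M$, we eventually have $\log\Psi_n\equiv N\psi+\varepsilon\pmod{T^M}$. The coefficient of $T^i$ in $\log\Psi_n$ lies in $\frac1i\mathbb Z$. Writing the subscript $<M$ for truncation, we obtain in $\mathbb Q_p$
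$$\log y=q\psi_{<M}(t)+qw\,\varepsilon_{<M}(t)+O_M\big(|w|_p|t|_p^M\big).\tag{9}$$

**Step 3: if $\varepsilon\ne0$, then $|w|_p=b^{o(1)}$.** If $p\mid d$, let $k$ be least with $\mu_k\ne0$. Then eventually $|N|_p=|d|_p^{k-1}$, a constant.

If $p\nmid d$, fix $J\geq 1$. Write $N$ as the sum of the terms $\mu(j)d^{n/j-1}$ over squarefree $j\mid n$ with $j\le J$, plus one remainder of size at most $d^{n/J}$. Omit the remainder if it is zero. No subsum vanishes, because a nonempty signed sum of distinct powers of $d$ is nonzero.

Apply (E) with $\theta=1/J$ and with $\Sigma$ consisting of $\infty$ and the primes dividing $pd$. This gives $|N|_p\gg_J d^{-2n/J}$. Since $J$ is arbitrary and $n=O(\log b)$, the claim follows.

**Step 4: passage to a valued field.** Fix a nonprincipal ultrafilter on the sequence. Regard $t,w,y$ as elements of the corresponding ultrapower of $\mathbb Q$, and let $\mathcal F=\mathbb Q(t,w,y)$. For $\xi\in\mathcal F^*$, put
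$$\nu(\xi)=\lim\frac{-\log|\xi|_p}{\log b},$$
with the limit taken along the ultrafilter.

Nonzero rationals satisfy $|\log|\xi|_p|\le h(\xi)$. So the height bounds in Step 2 give a constant $C_5$, depending on the sequence, such that for every $P\in\mathbb Q[T,W,Y]$,
$$P(t,w,y)\ne0\ \Longrightarrow\ |\nu(P(t,w,y))|\le C_5\deg P.\tag{10}$$

Thus $\nu$ is a real valuation on $\mathcal F$, trivial on $\mathbb Q$, with $\nu(t)>0$. The completion $\widehat{\mathcal F}$ contains the formal Laurent series field $\mathbb Q((t))$. By Step 3, either $\varepsilon=0$ or $\nu(w)=0$.

The main term $\xi_M$ on the right of (9) therefore has $\nu(\xi_M)\ge\nu(t)$. For large $M$, exponentiating (9) gives
$$\nu\Big(y-\sum_{i<M}\xi_M^i/i!\Big)\ge M\nu(t)-C_5 .$$
Letting $M\to\infty$, we obtain
$$y=\exp\big(q\psi(t)+qw\,\varepsilon(t)\big)\quad\text{in }\widehat{\mathcal F}.\tag{11}$$

We also need the following consequence of (10).

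$(\ast)$ *If $\xi\in\{w,y\}$ has $\nu(\xi)\ge0$ and is algebraic over $\mathbb Q((t))$, then it is algebraic over $\mathbb Q(t)$.*

To see this, let $r$ be the degree of $\xi$ over $\mathbb Q((t))$, and let $\mathcal O$ be the valuation ring of $\mathbb Q((t))(\xi)$. Then $\dim_{\mathbb Q}\mathcal O/t^M\mathcal O=rM$. So some nonzero rational polynomial $P$ of degree at most $L$ has $P(t,\xi)\in t^M\mathcal O$, where $M=\lfloor L^2/(2r)\rfloor$. For large $L$, (10) forces $P(t,\xi)=0$. This proves $(\ast)$.

If $\varepsilon=0$, then (11) and $(\ast)$ show that $\exp(q\psi)$ is algebraic, contrary to Lemma 6.1. Hence $\varepsilon\ne0$ and $\nu(w)=0$.

**Step 5: $w$ and $y$ are algebraic over $\mathbb Q(t)$.** Let
$$\mathcal Y=\exp(q\psi(T)+qW\varepsilon(T))\in\mathbb Q[W][[T]].$$
In every power of $\mathcal Y$, the coefficient of $T^i$ has degree at most $i$ in $W$. So for $P$ of degree at most $L$, the congruence
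$$\Omega(T,W):=P(T,W,\mathcal Y)\equiv0\pmod{T^M}$$
imposes at most $M(M+L)$ linear conditions on more than $L^3/6$ coefficients.

Take $M=jL$, where $j$ is a fixed integer with $j\nu(t)>C_5$. For large $L$ there is a solution $P\ne0$. By (11), $P(t,w,y)=\Omega(t,w)$, which has valuation at least $M\nu(t)>C_5L$. By (10), $\Omega(t,w)=0$.

The series $\Omega$ is nonzero. Indeed $\varepsilon\ne0$, so $\exp(q\varepsilon W)$ is transcendental over $\mathbb Q((T))(W)$. By Weierstrass preparation in the Tate algebra $\mathbb Q((T))\langle W\rangle$, the series $\Omega$ is a unit times a nonzero polynomial in $W$.

Hence $w$ is algebraic over $\mathbb Q((t))$. By (11), $y$ lies in the complete field $\mathbb Q((t))(w)$. Now apply $(\ast)$ to both $w$ and $y$.

**Step 6: the contradiction.** By Puiseux's theorem, embed $\mathbb Q((t))(w)$ in $K_0((\pi))$, where $K_0$ is a number field and $t$ is a power of $\pi$. Let a prime denote $d/d\pi$. Since $N\to\infty$, the element $w$ is transcendental over $\mathbb Q$, so $w'\ne0$.

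By Step 5 and Eisenstein's theorem on algebraic power series, $w$ and $y$ have coefficients in $\mathcal O_{K_0}[1/D]$ for some integer $D\geq1$. Enlarge $D$ so that $dq\mid D$ and the leading coefficient of $w'$ is a unit. Note that $y$ has constant term $1$. Logarithmic differentiation of (11) gives
$$qw'\varepsilon=y'/y-q\psi'-qw\varepsilon'.$$
The series $\psi'$ and $\varepsilon'$ have coefficients in $\mathbb Z[1/d]$, since they are the logarithmic derivatives of $\exp\psi$ and $\exp\varepsilon$. It follows that $\varepsilon\in\mathbb Z[1/D][[T]]$.

For every prime $\ell\nmid D$ we then have
$$(\exp\varepsilon-1)^\ell\equiv\exp(\ell\varepsilon)-1\equiv0\pmod\ell .$$
So $\exp\varepsilon\equiv1$ modulo infinitely many primes. This forces $\varepsilon=0$, contradicting Step 4. ∎

## 7. Proof of Theorem D

By (K), assume that $d$ is even, $c=a/b<0$, and $\tau=|c|^{d-1}\in(1,2)$. Then $b\ge2$.

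**The polynomial $z^2-3/2$.** Here $A_1=-3$, $A_2=3$, $A_3=-15$, and $A_{k+1}=A_k^2-3\cdot2^{2^k-1}$. Put $o_k=\operatorname{ord}_2(A_k^2-1)$. Then $o_1=o_2=3$, and by induction $o_k=k+2$ for $k\ge3$.

Let $n\ge3$. If both $A_1$ and $A_2$ occur with nonzero exponent in the first product in (7), their exponents are opposite, so they cancel up to sign. The remaining factors include $A_n$ and have distinct values of $o_k$. So the square of the product is not $1$, and $n\notin\mathcal Z$. We exclude this polynomial from now on.

**Elements of $\mathcal Z$ give close returns.** The numbers $y_n=x_n/c$ form the orbit of $0$ under $\varphi(y)=1-\tau y^d$. This map preserves $[-1,1]$ and is $2d$-Lipschitz there. By (7), every $n\in\mathcal Z$ with $n\ge3$ satisfies
$$|y_n|\le b^{-e_n}\prod_{\ell\mid n}|y_{n/\ell}|,\qquad e_n=d^{n-1}-1-\sum_{\ell\mid n}(d^{n/\ell-1}-1)\ge\tfrac34d^{n-1},\tag{12}$$
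where $\ell$ runs over primes. The last inequality follows from $e_3=d^2-1$, $e_4=d^3-d$, and $e_n\ge d^{n-1}-d^{\lfloor n/2\rfloor}$.

Call $n\geq1$ *deep* if $|y_n|\le\theta_n:=\frac19(2d)^{1-n}$. Since $2^{3X/4}\ge9X^2$ for $X\ge16$, (12) implies that $n$ is deep whenever $d^{n-1}\ge16$. For $d=2$, it also implies this when $n=4$ and $b\ge3$, and when $n=3$ and $b\ge6$.

It remains to consider $d=2$, $n=3$ and $b=3,4,5$. There $Y_3=b^3-|a|(|a|-b)^2$ takes the values
$$23,\ 7;\qquad 59,\ 1;\qquad 119,\ 97,\ 53,\ -19 .$$
So every $n\ge3$ in $\mathcal Z$ is deep, except $n=3$ for $z^2-7/4$.

**Only the first deep index can occur.** Let $m$ be the least deep index, if there is one, and let $I=\{y\in\mathbb R:|y|\le\frac32|y_m|\}$. For $y\in I$ and $1\le r\le m$,
$$|\varphi^r(y)-y_r|\le2(2d)^{r-1}y^2\le|y_m|/2 .$$
So $\varphi^m(I)\subset I$, and $|y_{jm+r}-y_r|\le|y_m|/2$ for all $j\ge0$. For $1\le r<m$ we have $|y_r|>\theta_r\ge4|y_m|$. Hence every deep index is a multiple of $m$.

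Suppose a deep $n\in\mathcal Z$ satisfies $n\geq 3$ and $n>m$. Choose a prime $\ell\mid n/m$. Then (12) gives
$$\tfrac12|y_m|\le|y_n|\le\tfrac18|y_{n/\ell}|\le\tfrac3{16}|y_m|,$$
which is absurd. So $m$ is the only possible deep element $n\ge3$ of $\mathcal Z$.

**The remaining cases.** We have $2\in\mathcal Z$ only if $|a|^{d-1}-b^{d-1}=1$, that is, only if $d=2$ and $c=-1-1/b$. So the theorem is proved unless $d=2$ and either $c=-7/4$, or $c=-1-1/b$ with $b\ge3$.

For $d=2$ we have $|(\varphi^m)'|\le4^m\cdot\frac32|y_m|\le\frac23$ on $I$. Also $\varphi^r(I)\cap I=\emptyset$ for $1\le r<m$. So $m$ is the exact period of an attracting cycle. By Fatou's theorem, a quadratic polynomial has at most one attracting or parabolic cycle in $\mathbb C$.

- For $c=-7/4$ there is a parabolic $3$-cycle, so there is no deep index. The only element $n\ge2$ is $3$.
- For $c=-1-1/b$ with $b\ge4$, the $2$-cycle has multiplier $-4/b\in[-1,0)$. So $m$ can only be $2$.
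- The parameter $c=-4/3$ lies in the classical period-four interval $(-1.368\ldots,-5/4)$, so $m$ can only be $4$. But $Y_4=71$ does not divide $Y_2=-1$, so $4\notin\mathcal Z$.

In every case $\mathcal Z$ has at most one element $n\ge2$. ∎

## References

- [B] R. Benedetto, *Preperiodic points of polynomials over global fields*, J. reine angew. Math. 608 (2007).
- [BG] Y. Bugeaud and K. Győry, *Bounds for the solutions of Thue–Mahler equations and norm form equations*, Acta Arith. 74 (1996).
- [DH] K. Doerksen and A. Haensch, *Primitive prime divisors in zero orbits of polynomials*, Integers 12 (2012).
- [E] J.-H. Evertse, *On sums of $S$-units and linear recurrences*, Compositio Math. 53 (1984).
- [GJ] Y. Gao and Q. Ji, *Quantitative estimates for the size of the Zsigmondy set in arithmetic dynamics*, arXiv:2409.04710.
- [K] H. Krieger, *Primitive prime divisors in the critical orbit of $z^d+c$*, Int. Math. Res. Not. (2013); arXiv:1203.2555.
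- [LRY] S. Laishram, S. S. Rout and P. Yadav, *Primitive prime divisors in the forward orbit of a polynomial*, arXiv:2502.02600.
- [L1] N. Looper, *A lower bound on the canonical height for polynomials*, arXiv:1709.08121.
- [L2] N. Looper, *The $abc$-conjecture implies uniform bounds on dynamical Zsigmondy sets*, arXiv:1711.01507.
- [P] F. Przytycki, *Lyapunov characteristic exponents are nonnegative*, Proc. Amer. Math. Soc. 119 (1993).
- [Re] R. Ren, *Primitive prime divisors in the critical orbits of one-parameter families of rational polynomials*, Math. Proc. Cambridge Philos. Soc. (2021); arXiv:1903.01052.
- [Ri] B. Rice, *Primitive prime divisors in polynomial arithmetic dynamics*, Integers 7 (2007).
- [Y] J. W. Yap, *On the number of small points for rational maps*, arXiv:2510.12039.
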